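\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dbar}{\bar\delta}
\newcommand{\Lbar}{\bar{L}}
\newcommand{\Hbar}{\bar{H}}
\newcommand{\abar}{\bar{a}}
\newcommand{\pbar}{\bar{p}}
\newcommand{\vbar}{\bar{v}}
\newcommand{\wbar}{\bar{w}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tint}{{\textstyle\int}}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{The equivariant Toda lattice and the residue pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

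\maketitle

Getzler's equivariant Toda lattice \cite{I,II} (see also \cite{RIMS}) is
obtained from the Toda lattice hierarchy by requiring its two Lax operators
to satisfy
\begin{align} \label{constraints}
(\delta_1-\dbar_1)L &= \nu\p L , & (\delta_1-\dbar_1)\Lbar &= \nu\p\Lbar .
\end{align}
The main theorem of \cite{II}, Theorem 5.1, converts these constraints into
an identity for the operator $K=\Lambda+v+q\Lambda^{-1}$,
\begin{equation} \label{KL}
K = L + \nu\ell - \sum_{k=1}^\infty \frac{z_k}{k} L^{-k} ,
\end{equation}
in which $\ell=\log\Lambda-\log L$ and the $z_k$ are explicit constants of
motion. It also states that the $z_k$ vanish exactly when the dressing
operator obeys the same constraint as $L$. The Hamiltonian structure of the
hierarchy is a consequence.

Most of the work in Getzler's proof goes into identifying the coefficients
in \eqref{KL}. He uses the centralizer of $L$ to expand $K-\nu\ell$ in
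powers of $L$, and then differentiates the expansion with respect to $v$.
This calls for two further results. One is a formula for the variation of
$\ell$, obtained from the complex powers $L^s$ by continuation in $s$. The
other is an equation for $\p L/\p v$, proved in \cite{I} from the structure
of the reduced algebra, by means of an auxiliary Lax operator and contour
integrals. We know of no other proof: the later work of Milanov and Tseng
\cite{MT}, Buryak and Rossi \cite{BR} and Takasaki \cite{T} concerns the
case $z_k=0$ and its bigraded analogues.

In this paper, we prove the theorem without the centralizer and without
either of these results. Writing the residue of a commutator as a total
difference defines a pairing on difference operators. Under this pairing,
the operators $-L^{-k}/k$ are dual to the powers $L^n$, and $z_n$ is the
pairing of $K-L-\nu\ell$ with $L^n$. Thus \eqref{KL} is the expansion of an
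operator in a dual basis. The proof occupies Sections 2 and 3, and uses only
the description of the Toda lattice recalled in Section 1. In Section 4, we
derive the Hamiltonian structure, again without complex powers.

\subsection*{Acknowledgements}

The theorems below are Getzler's, and several ingredients of the proofs are
borrowed. Formula \eqref{res} is standard, and appears in Section 6 of
\cite{II}; the pairing is a local form of the cocycle on infinite matrices
familiar from \cite{KP}. The computation of $\ell$ from the residues of
$[\ell,L^n]$, with the constant of integration fixed at $W=1$, is due to
Carlet, Dubrovin and Zhang \cite{CDZ}, and is repeated in \cite{II}. A
triangular induction like that of Lemma \ref{triangular} is used in \cite{I}
to relate the constraints to the constancy of the $z_k$. What we add is the
duality argument, and the short proof of Lemma \ref{variation}.

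\section{Notation}

Our conventions follow \cite{II}. Let $\cA$ be the algebra of power series
in $\eps$ whose coefficients are polynomials over $\Q[\nu]$ in the variables
$q$, $a_k$, $\abar_k$ ($k>0$) and their derivatives under $\p$. Define $\cB$
in the same way from variables $q$, $w_k$, $\wbar_k$. \textbf{Conjugation}
is the involution which commutes with $\p$, fixes $\eps$ and $q$, changes
the sign of $\nu$, and exchanges barred and unbarred variables.

A \textbf{quotient} of $\cA$ or $\cB$ always means the quotient by an
$\eps$-adically closed differential ideal. It is \textbf{symmetric} if the
ideal is stable under conjugation, as are all ideals in \cite{I,II}. An
equation holds in a quotient if its two sides have the same image there. A
\textbf{constant} is an element killed by $\p$; the constants of $\cB$
itself form the ring $\Q[\nu][[\eps]]$.

Put
\begin{align*}
\E &= e^{\eps\p} , & \nabla &= \frac{\E^{1/2}-\E^{-1/2}}{\eps} , &
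\PP &= \frac{\p}{\nabla} , &
[k] &= \frac{\E^{k/2}-\E^{-k/2}}{\E^{1/2}-\E^{-1/2}} .
\end{align*}
Both $\PP$ and $[k]$ are power series in $\eps\p$, with constant terms $1$
and $k$. Hence $[k]$ is invertible for $k\ne0$, and $\nabla$ has the same
kernel and image as $\p$.

A \textbf{difference operator} is a series $A=\sum_{k\le N}A_k\Lambda^k$.
These are multiplied by the rule
$$
a\Lambda^i \cdot b\Lambda^j = (\E^{-j/2}a)(\E^{i/2}b)\,\Lambda^{i+j} ,
$$
so that $\Lambda A\Lambda^{-1}=\E A$. We write $\res A=A_0$,
$A_-=\sum_{k<0}A_k\Lambda^k$ and $A_+=A-A_-$, and call $A$ \textbf{negative}
if $A=A_-$. Expanding the product in $\eps$ shows that $\eps^{-1}[A,B]$ is a
power series in $\eps$ of bidifferential expressions in the coefficients of
$A$ and $B$. This operation therefore makes sense over every quotient, and
is bilinear over its constants.

The dressing operator and the Lax operator are
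\begin{align*}
W &= 1+\sum_{k=1}^\infty w_k\Lambda^{-k} , &
L &= W\Lambda W^{-1} = \Lambda+\sum_{k=1}^\infty a_k\Lambda^{1-k} .
\end{align*}
The second equation and its conjugate embed $\cA$ in $\cB$. Indeed,
$LW=W\Lambda$ shows that $a_k$ is divisible by $\eps$, and that modulo
$\eps$, the element $\eps^{-1}a_k+\p w_k$ is a differential polynomial in
$w_1,\dots,w_{k-1}$; so the $\eps^{-1}a_k$ and their derivatives are
algebraically independent modulo $\eps$.

Write $v=a_1$ and $L^n=\sum_kp_k(n)\Lambda^k$. Let $q^{[k]}$ be the product
of shifts of $q$ defined by $(q\Lambda^{-1})^k=q^{[k]}\Lambda^{-k}$. The
second Lax operator, a series in increasing powers of $\Lambda$, and the
negative parts of its powers are
\begin{align*}
\Lbar &= q\Lambda^{-1}+\sum_{k=1}^\infty\frac{\abar_k}{q^{[k-1]}}\,
\Lambda^{k-1} , &
\Lbar^n_- &= \sum_{k=1}^n \pbar_k(n)\,q^{[k]}\Lambda^{-k} .
\end{align*}
The \textbf{flows} $\delta_n$ and $\dbar_n$, $n>0$, are the continuous
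derivations of $\cB[\eps^{-1}]$ over its constants which commute with $\p$,
are exchanged by conjugation, and satisfy
\begin{align} \label{flows}
\eps\delta_nW &= -L^n_-W , & \eps\dbar_nW &= -\Lbar^n_-W , &
\delta_nq &= q\nabla p_0(n) .
\end{align}
This is the Toda lattice hierarchy of Ueno and Takasaki \cite{UT}: the flows
commute, and act on $\cA$ by the Lax equations
$\eps\delta_nM=[L^n_+,M]$ and $\eps\dbar_nM=-[\Lbar^n_-,M]$, for $M=L$ and
$M=\Lbar$.

Finally, let $\ell=\eps(\p W)W^{-1}$. This operator is negative, and
differentiating $L^n=W\Lambda^nW^{-1}$ gives $[\ell,L^n]=\eps\p L^n$.

\section{The residue pairing}

The \textbf{residue pairing} of two difference operators is the finite sum
$$
\pair{A}{B} = \sum_{k\in\Z} [k](A_kB_{-k}) .
$$
It is bilinear over the constants. Since
$[a\Lambda^k,b\Lambda^{-k}]=(\E^{k/2}-\E^{-k/2})(ab)$, we have
\begin{equation} \label{res}
\res[A,B] = \eps\nabla\pair{A}{B} .
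\end{equation}

\begin{lemma} \label{triangular}
Over $\cA$, $\cB$, or any of their quotients, the map
$A\mapsto\bigl(\pair{A}{L^n}\bigr)_{n>0}$ is a bijection from negative
operators to sequences of elements of the algebra.
\end{lemma}
\begin{proof}
The system
$$
\pair{A}{L^n} = -[n]A_{-n} - \sum_{k=1}^{n-1}[k]\bigl(A_{-k}\,p_k(n)\bigr)
$$
is triangular, and its diagonal entries $-[n]$ are invertible.
\end{proof}

\begin{lemma} \label{dual}
For $m\in\Z$ and $n>0$,
\begin{align*}
\pair{L^m}{L^n} &= \begin{cases} m , & m+n=0 , \\ 0 , & m+n\ne0 ,
\end{cases} &
\pair{\ell}{L^n} &= \PP p_0(n) .
\end{align*}
\end{lemma}
\begin{proof}
Apply \eqref{res} to $[L^m,L^n]=0$ and $[\ell,L^n]=\eps\p L^n$. We find that
$\pair{L^m}{L^n}$ and $\pair{\ell}{L^n}-\PP p_0(n)$ are constants of $\cB$,
so they may be evaluated by setting all $w_k$ to zero. Then $L=\Lambda$,
$\ell=0$ and $p_0(n)=0$, and both formulas follow from the definition of the
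pairing.
\end{proof}

Since $\PP p_0(n)$ lies in $\cA$, the two lemmas show that $\ell$ has
coefficients in $\cA$. In particular, $\ell$ is defined, and Lemma
\ref{dual} holds, over every quotient of $\cA$.

\section{The equivariant constraints}

In this section, we prove Theorem 5.1 of \cite{II}. Put
\begin{align*}
D &= \delta_1-\dbar_1-\nu\p , &
K &= L_++\Lbar_- = \Lambda+v+q\Lambda^{-1} ,
\end{align*}
and introduce, as in \cite{I}, the elements
\begin{align*}
y &= Dq = q\nabla(v-\vbar)-\nu\p q , &
z_n &= p_{-1}(n)-qp_1(n)-\nu\PP p_0(n)
\end{align*}
of $\cA$. The constraints \eqref{constraints} read $DL=D\Lbar=0$, or, by the
Lax equations, $\eps^{-1}[K,L]=\nu\p L$ and
$\eps^{-1}[K,\Lbar]=\nu\p\Lbar$. The coefficients of $\Lbar$ are $q$ and
$\abar_k/q^{[k-1]}$, so the second constraint, freed of denominators, is
$Dq=D\abar_k=0$.

\begin{theorem} \label{main}
\textup{(i)} In any quotient of $\cA$, the following conditions are
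equivalent:
\begin{itemize}
\item[(a)] $(\delta_1-\dbar_1)L=\nu\p L$;
\item[(b)] the elements $z_k$ are constants;
\item[(c)] $K=L+\nu\ell-\sum_{k>0}\frac{c_k}{k}L^{-k}$ for some constants
$c_k$.
\end{itemize}
When they hold, $c_k=z_k$, so that \textup{(c)} is the identity \eqref{KL}.

\textup{(ii)} In any quotient of $\cB$ without $\eps$-torsion, the $z_k$ all
vanish if and only if $(\delta_1-\dbar_1)W=\nu\p W$.

\textup{(iii)} For symmetric quotients, the conditions of \textup{(i)}
together with $y=0$ are equivalent to the pair of constraints
\eqref{constraints}, and the conditions of \textup{(ii)} together with $y=0$
are equivalent to the equation $\delta_1-\dbar_1=\nu\p$ on all of $\cB$.
\end{theorem}
\begin{proof}
Consider the negative operator
$$
R = K-L-\nu\ell = \Lbar_--L_--\nu\ell .
$$
Before any constraint is imposed, it satisfies, for $n>0$,
\begin{align} \label{R}
\eps DW &= RW , & DL^n &= \eps^{-1}[R,L^n] , & \pair{R}{L^n} &= z_n .
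\end{align}
The first equation comes from \eqref{flows} and the definition of $\ell$,
and it implies the second because $L^n=W\Lambda^nW^{-1}$. The third follows
from Lemma \ref{dual}, since $\pair{K}{L^n}=p_{-1}(n)-qp_1(n)$.

(i) If $DL=0$, then $\nabla z_n=\res(DL^n)=0$ by \eqref{res} and \eqref{R}.
Thus (a) implies (b). Next, for any constants $c_k$, Lemma \ref{dual} gives
$$
\Bigl\langle R+\sum_{k=1}^\infty\frac{c_k}{k}L^{-k},L^n\Bigr\rangle
= z_n-c_n .
$$
By Lemma \ref{triangular}, the equation in (c) holds if and only if
$c_n=z_n$ for all $n$. This shows that (b) implies (c), and identifies the
constants. Lastly, (c) says that $R$ is a series in $L^{-1}$ with constant
coefficients, whence $DL=\eps^{-1}[R,L]=0$.

(ii) As $W$ is invertible, $DW=0$ if and only if $R=0$. By \eqref{R} and
Lemma \ref{triangular}, this happens if and only if every $z_n$ vanishes.

(iii) We have $D\bar{f}=-\overline{Df}$. In a symmetric quotient, $Da_k=0$
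therefore implies $D\abar_k=0$, and $Dw_k=0$ implies $D\wbar_k=0$. The only
remaining generator is $q$, and $Dq=y$.
\end{proof}

The relation $y=0$ is built into the algebra over which \cite{II} works, and
is left tacit in the statement given there. Note also that each coefficient
in \eqref{R} involves finitely many $w_k$, and has bounded degree in these
and their derivatives. The proof of (ii) thus applies equally when the $w_k$
are specialized to Laurent series in $\eps$.

For example, Lemma \ref{dual} with $n=1$ gives
$\ell=-(\PP v)\Lambda^{-1}+O(\Lambda^{-2})$, and the coefficient of
$\Lambda^{-1}$ in \eqref{KL} is the formula $a_2=q+\nu\PP v+z_1$.

The proof of (i) and (ii) also covers the bigraded constraint
$(\delta_r-\dbar_s)L=\nu\p L$. One takes $K=L^r_++\Lbar^s_-$,
$R=K-L^r-\nu\ell$ and $z_n=\pair{K}{L^n}-\nu\PP p_0(n)$, and obtains
\eqref{KL} with $L^r$ in place of the term $L$.

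\section{Hamiltonian structure}

We now regard the equivariant Toda lattice as a system in the two fields $v$
and $u=\log q$. Let $\cC$ be the algebra of power series in $\eps$ whose
coefficients are polynomials in $u$, $v$, their derivatives, $q=e^u$, and
constants $\nu$, $z_k$, $\zbar_k$. As in \cite{II}, we solve $y=0$ by
setting $\vbar=v-\nu\PP u$, and put $\bar{u}=u$. The difference
$z_n-[n]a_{n+1}$ involves only $q,a_1,\dots,a_n$, so the definitions of
$z_n$ and $\zbar_n$ may be solved recursively for $a_{n+1}$ and
$\abar_{n+1}$. This gives a homomorphism $\cA\to\cC$ compatible with
conjugation. By Theorem \ref{main}, both \eqref{constraints} and \eqref{KL}
hold over $\cC$.

The flows commute with $D$, and so preserve the constraints. It follows that
$\delta_nz_k$ and $\dbar_nz_k$ are constants in $\cC$. By the Lax equations,
they vanish when the derivatives of $u$ and $v$ are set to zero, and hence
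they are zero. Thus the $z_k$ and $\zbar_k$ are parameters of the system.

To define one-forms over $\cA$, $\cB$ or $\cC$, adjoin a new differential
variable $df$ for each non-constant generator $f$, with $dq=q\,du$ in the
case of $\cC$. Extend $d$ to a continuous derivation which commutes with
$\p$ and kills constants. The argument of Section 1 shows that one-forms
over $\cA$ embed in those over $\cB$. Write $\int f\,dx$ for the class of a
function or one-form modulo the image of $\p$, and put
$\Res A=\int\res A\,dx$. By \eqref{res}, $\Res$ vanishes on commutators.

The next lemma is proved in \cite{CDZ} for the Toda chain. The series for
$d\ell$ in our proof is the one obtained in \cite{II} from complex powers.

\begin{lemma} \label{variation}
Over $\cA$, and hence over $\cC$, we have
$\Res(L^n\,d\ell)=-\Res(L^{n-1}dL)$.
\end{lemma}
\begin{proof}
Let $T(A)=A-L^{-1}AL$; thus $T(WAW^{-1})=W\bigl((1-\E^{-1})A\bigr)W^{-1}$.
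With $Y=W^{-1}dW$, the definitions of $\ell$ and $L$ give
\begin{align*}
d\ell &= W(\eps\p Y)W^{-1} , & L^{-1}dL &= -T(WYW^{-1}) .
\end{align*}
Since $\eps\p=\sum_{k>0}\frac1k(1-\E^{-1})^k$, it follows that
$$
d\ell = -\sum_{k=1}^\infty\frac1k\,T^{k-1}(L^{-1}dL) .
$$
The operation $T(A)=L^{-1}[L,A]$ is divisible by $\eps$ over $\cA$, so the
series converges over $\cA$, and the equation holds there. It has the form
$d\ell=-L^{-1}dL+T(B)$, and $L^nT(B)=[L,L^{n-1}B]$ is a commutator.
\end{proof}

From here we follow Section 6 of \cite{II}. Let
$h_n=\frac{1}{n+1}\Res(L^{n+1})$ for $n\ge0$, and
$$
H_n = h_n-\nu h_{n-1}+\sum_{k=1}^{n-1}z_kh_{n-k-1} , \quad n>0 .
$$
The variational derivatives of a functional $H$ are determined by
$dH=\int(\delta_vH\,dv+\delta_uH\,du)\,dx$. The matrix
$$
J = \begin{bmatrix} \nu\p & \nabla \\ \nabla & 0 \end{bmatrix}
$$
is skew-adjoint with constant coefficients, and so defines a Poisson
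bracket. At $\nu=0$, this is the first bracket of the Toda chain.

\begin{theorem}
For $n>0$, the flows of the equivariant Toda lattice are given by
\begin{align*}
\delta_n\begin{bmatrix} v \\ u \end{bmatrix} &=
J\begin{bmatrix} \delta_vH_n \\ \delta_uH_n \end{bmatrix} , &
\dbar_n\begin{bmatrix} v \\ u \end{bmatrix} &=
J\begin{bmatrix} \delta_v\Hbar_n \\ \delta_u\Hbar_n \end{bmatrix} .
\end{align*}
\end{theorem}
\begin{proof}
Since $\Res$ is a trace, $\Res(L^n\,d(L^m))=m\Res(L^{n+m-1}dL)$ for all
$m\in\Z$. Moreover, $\Res(L^jdL)$ equals $dh_j$ for $j\ge0$, and vanishes
for $j<0$, when $L^jdL$ is negative. By \eqref{KL} and Lemma
\ref{variation},
$$
\Res(L^ndK) = \Res\Bigl(\Bigl(L^n-\nu L^{n-1}
+\sum_{k=1}^\infty z_kL^{n-k-1}\Bigr)dL\Bigr) = dH_n .
$$
Inserting $dK=dv+q\,du\,\Lambda^{-1}$, we obtain the first of the equations
\begin{align*}
dH_n &= \tint\bigl(p_0(n)\,dv+qp_1(n)\,du\bigr)\,dx , \\
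d\Hbar_n &= \tint\bigl(\pbar_0(n)\,dv
+(q\pbar_1(n)-\nu\PP\pbar_0(n))\,du\bigr)\,dx .
\end{align*}
The second is its conjugate, because $d\vbar=dv-\nu\PP\,du$ and $\PP$ is
self-adjoint.

On the other hand, $\eps\delta_nL=[L,L^n_-]$ and
$\eps\dbar_nL=[L,\Lbar^n_-]$. Taking residues by \eqref{res}, and using
$\nabla z_n=0$ and the formula for $\delta_nq$ in \eqref{flows}, we find
\begin{align*}
\delta_nv &= \nabla p_{-1}(n) = \nu\p p_0(n)+\nabla(qp_1(n)) , &
\delta_nu &= \nabla p_0(n) , \\
\dbar_nv &= \nabla(q\pbar_1(n)) , &
\dbar_nu &= \nabla\pbar_0(n) .
\end{align*}
As $\nabla\PP=\p$, these are the results of applying $J$ to the variational
derivatives of $H_n$ and $\Hbar_n$.
\end{proof}

For example, $H_1=\int(\frac12v^2+q+z_1)\,dx$ generates the flow
$\delta_1v=\nu\p v+\nabla q$, $\delta_1u=\nabla v$.

\end{document}
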